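\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\mathrm{GL}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Tate classes on Hilbert modular fourfolds:\\ a short proof and a missing cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

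Fix a totally real field $K$ of degree $4$ which has a quadratic subfield, and put $G=R_{K/\Q}\GL(2)$. A compact open subgroup $C$ of $G(\A_f)$ determines a fourfold $Y_C$ over $\Q$ with
$$
Y_C(\C)=G(\Q)\backslash(\C-\R)^4\times G(\A_f)/C .
$$
As in [Ra2], we take $C$ so small that there are no elliptic points, and we choose a smooth projective toroidal compactification $X$ over $\Q$. Put $V_\ell=H^4_{et}(X_{\overline\Q},\Q_\ell)$. The cuspidal part of $V_\ell$ is indexed by cusp forms $\pi$ of weight $2$ on $\GL(2)/K$. Such a form is \emph{CM} if it is isomorphic to its twist by a non-trivial quadratic character. Let $V'_\ell$ be the quotient of $V_\ell$ by the contribution of the CM forms.

Let $k$ be a number field, with absolute Galois group $\G_k$. Let $S$ be a finite set of primes of $k$ containing the primes of bad reduction and those dividing $\ell$, the level, or the discriminant of $K$ or $k$. Write $r_{{\rm alg},k}$ for the dimension of the $\Q$-span in $V'_\ell(2)$ of the $k$-rational cycles of codimension $2$, and put
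$$
r_{\ell,k}=\dim V'_\ell(2)^{\G_k},\qquad r_{{\rm an},k}=-\ord_{s=3}L^S(s,V'_\ell/k).
$$
Tate's conjectures predict that these three ranks agree.

The main theorem of Ramakrishnan's paper [Ra2] makes two assertions. The first is that $L^S(s,V_\ell/k)$ has a meromorphic continuation and a functional equation when $k$ is abelian over $\Q$. The second is that, if $K/\Q$ is Galois, then $r_{{\rm alg},k}=r_{{\rm an},k}$ for abelian $k$ and $r_{{\rm alg},k}=r_{\ell,k}$ for all $k$. We give a short proof which covers all of this except for one family of classes. Call $\pi$ \emph{exceptional} if it is non-CM, a twist of it is a base change from $\Q$, and $K$ is \emph{not} biquadratic. Put
$$
e(C)=\sum_{\pi\ {\rm exceptional}}\dim\pi_f^C .
$$

\begin{thmA}
Let $K$ be a totally real quartic field with a quadratic subfield, not necessarily Galois over $\Q$.
\begin{enumerate}
\item[(i)] For abelian $k$, the function $L^S(s,V_\ell/k)$ is meromorphic on $\C$. Once completed by factors at $S$ and at infinity, it has a functional equation under $s\mapsto 5-s$.
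\item[(ii)] For abelian $k$, we have $r_{\ell,k}=r_{{\rm an},k}$.
\item[(iii)] For every number field $k$, we have $0\le r_{\ell,k}-r_{{\rm alg},k}\le e(C)$. In particular $r_{{\rm alg},k}=r_{\ell,k}$ if $K$ is biquadratic, or if no exceptional form has level $C$.
\end{enumerate}
\end{thmA}

For biquadratic $K$ this is the whole of Ramakrishnan's theorem, and for non-Galois $K$ it goes further. \textbf{For cyclic $K$ it falls short of the statement in [Ra2]}: each exceptional form has one line of Tate classes which we do not prove to be algebraic. The argument of [Ra2] does not reach that line either, as the next result shows.

\begin{thmB}
Let $\pi$ be exceptional. The Tate classes over $\overline\Q$ in the $\pi$-component of $V_\ell(2)\otimes\overline\Q_\ell$ form a space $\pi_f^C\otimes T$ with $\dim T=2$, and they are all defined over an abelian field. The $\pi$-components of all the Hirzebruch--Zagier cycles and of their twists lie in $\pi_f^C\otimes L$ for a single line $L\subset T$.
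\end{thmB}

The omission occurs in the proof of Proposition 9.2 of [Ra2] (we use the numbering of the arXiv version). There one starts with a Dirichlet character $\nu$ for which the twisted $L$-function has a simple pole, constructs a character $\mu_1$ from the quadratic subfield, and takes $\nu$ to be $\overline\mu_1$. When $K$ is cyclic and $\pi$ is exceptional, Propositions 8.22 and 8.28 of that paper give \emph{two} such characters $\nu$, and only one of them is $\overline\mu_1$. Exceptional forms exist for every cyclic $K$: take the base change of any non-CM newform of weight $2$. We know of no construction of the missing cycle. The survey [Ra3] describes two independent cycles only for biquadratic $K$, and the theorem of Getz and Hahn [GH], which allows Galois fields of any even degree, assumes that the Tate classes have rank at most one.

\medskip

The overall plan, which is to detect Hirzebruch--Zagier cycles by poles of Asai $L$-functions, is that of Harder, Langlands and Rapoport [HLR] and of [Ra2]. The proof of (i) is Ramakrishnan's. The savings are in the other three steps.

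The \emph{first} is the count of Tate classes. It depends only on the smallest subfield from which a twist of $\pi$ is a base change, and one Lie algebra argument replaces the case analysis in section 8 of [Ra2]. This method goes back to Serre and Ribet (see [Ri]). It was applied to Hilbert modular varieties in [GH], for Galois $K$ and large $\ell$.

The \emph{second} is the order of the pole. In [Ra2] this uses an explicit decomposition in degree $16$ and Kim's symmetric fourth power lift. We need neither. Rankin--Selberg theory leaves only a sign undetermined, and in odd dimension that sign is fixed by the determinant. The latter remark is familiar in the theory of distinguished representations.

The \emph{third} is the independence of two cycles when $K$ is biquadratic. In [Ra2] it is derived from twisting correspondences and partial complex conjugations; Remark 9.17 there, due to the referee, suggests invariant linear forms instead. Here it follows from $dz\wedge dz=0$, and twisting correspondences play no role.

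The published results that we use are stated where they first occur. One of them, Nekov\'a\v r's semisimplicity theorem, is needed only for exceptional forms. We do not discuss the Hodge conjecture.

\section{The boundary and the Hecke decomposition}

Fix $K\subset\overline\Q\subset\C\simeq\overline\Q_\ell$. Cohomology will have coefficients in $\overline\Q_\ell$, and we identify the Betti and \'etale theories. A class is \emph{algebraic} if it is a linear combination of classes of subvarieties over $\overline\Q$. The Galois group acts on the algebraic classes of $X$ through a finite quotient. The CM part is defined over $\Q$ in Betti cohomology, so extending the coefficients does not change the three ranks.

Let $D$ be the discrete series of $\GL(2,\R)$ of weight $2$ with trivial central character. From now on $\pi$ is a cuspidal representation of $\GL(2,\A_K)$ with $\pi_\infty=D^{\otimes4}$. We use the standard description of the cohomology ([Ha]; [Fr], Chapter III). The image of $H^4(X)$ in $H^4(Y_C)$ is $H_{\rm inv}\oplus H_{\rm cusp}$. Here $H_{\rm inv}$ is spanned by products of Chern classes of automorphic line bundles on the components of $Y_C$, and
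$$
H_{\rm cusp}=\bigoplus_\pi\pi_f^C\otimes V(\pi),
$$
where $V(\pi)$ is a $\G_\Q$-module of dimension $16$. The space $H_{\rm cusp}$ lifts canonically, as a Hecke summand, to $H^4_c(Y_C)$, and hence to $H^4(X)$.

The kernel of $H^4(X)\to H^4(Y_C)$ is the Gysin image of $H^2$ of the normalized boundary divisor ([De2], 8.2.8). That normalization is a disjoint union of smooth projective toric threefolds, so the kernel is algebraic. Therefore the inverse image $N$ of $H_{\rm inv}$ is algebraic, and
\begin{equation}\label{dec}
H^4(X)=N\oplus\bigoplus_\pi\pi_f^C\otimes V(\pi).
\end{equation}
In particular $N(2)$ is an Artin representation. By Brauer's theorem, its $L$-function over $k$ has a continuation, a functional equation, and a pole of order $\dim N(2)^{\G_k}$ at $s=1$. So $N$ contributes equally to the three ranks.

In the limit over $C$, the algebraic cuspidal classes of the $Y_C$ form a module over $G(\A_f)\times\G_\Q$. The $\pi_f$ are irreducible and pairwise inequivalent, so this module is
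$$
\bigoplus_\pi\pi_f\otimes Z(\pi),\qquad Z(\pi)\subset V(\pi)(2).
$$
A $C$-invariant class which is algebraic at a deeper level is algebraic on $Y_C$, by push-forward. Taking closures, and correcting by an element of $N$, we see that its lift to $X$ is algebraic. Hence the algebraic classes in the $\pi$-summand of (\ref{dec}) are exactly $\pi_f^C\otimes Z(\pi)$. We may now work with one $\pi$ at a time.

\section{Asai $L$-functions}

For an extension $E/E_0$ of number fields, $\As_{E/E_0}$ denotes tensor induction from $\G_E$ to $\G_{E_0}$. It is multiplicative, and transitive in towers. We identify Galois characters of finite order with idele class characters. Then $\As(\xi)$ is the restriction $\xi|_{E_0}$ of $\xi$ to the ideles of $E_0$. If $E/E_0$ is quadratic with non-trivial automorphism $\alpha$, then $\As(A)$ restricts to $A\otimes A^\alpha$ on $\G_E$, and
\begin{equation}\label{sum}
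\As(A\oplus B)=\As(A)\oplus\As(B)\oplus\Ind_E^{E_0}(A\otimes B^\alpha).
\end{equation}
Applied to the local parameters of an automorphic representation $\Pi$ of $\GL(n,\A_E)$, tensor induction defines $L(s,\Pi,\As\otimes\nu)$ for any character $\nu$ of $E_0$ of finite order. From here on, $L$-functions are partial Euler products unless we complete them. We say that $\Pi$ \emph{matches} a Galois representation $A$ if their local $L$-factors agree almost everywhere.

Attached to $\pi$ is an irreducible two-dimensional representation $W$ of $\G_K$ with $L(s+\frac12,W)=L(s,\pi)$ place by place ([Ta1,2]). Its determinant is $\omega\chi_\ell^{-1}$, where $\chi_\ell$ is the cyclotomic character and the central character $\omega$ of $\pi$ has finite order. By Brylinski and Labesse [BrL],
\begin{equation}\label{BL}
V(\pi)(2)^{ss}\simeq R(\pi):=\As_{K/\Q}(W)(2).
\end{equation}
(Other sign conventions twist the right side by a character of finite order, which affects nothing below.) The analytic input is the following collection of known results.

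\begin{thm}\label{known}
Let $E/E_0$ be a quadratic extension of totally real fields. Let $\Pi,\Pi'$ be cuspidal on $\GL(n)/E$ and $\GL(n')/E$, and let $\nu$ be a character of $E_0$ of finite order.
\begin{enumerate}
\item[(a)] {\rm([Sh1,2])} The functions $L(s,\Pi\times\Pi')$ and $L(s,\Pi,\As\otimes\nu)$ are meromorphic on $\C$. Their completions at $s$ equal those of the dual data at $1-s$, up to epsilon factors. For unitary $\Pi,\Pi'$, neither function has a zero at $s=1$.
\item[(b)] {\rm([JS])} For unitary $\Pi,\Pi'$, the function $L(s,\Pi\times\Pi')$ has a pole at $s=1$ if and only if $\Pi'\simeq\Pi^\vee$. The pole is simple.
\item[(c)] {\rm([Fl], [FlZ]; see [HLR] for $n=2$)} Suppose that the central character $\omega_\Pi$ has finite order. Then $L(s,\Pi,\As\otimes\nu)$ has a pole at $s=1$ if and only if the period
$$
P_\nu(\phi)=\int_{\R_+^\ast\GL(n,E_0)\backslash\GL(n,\A_{E_0})}\phi(h)\,\nu(\det h)\,dh
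$$
is non-zero for some $\phi$ in $\Pi$. In that case $\omega_\Pi|_{E_0}\,\nu^n=1$.
\item[(d)] {\rm([Ra1], Theorem 1.4; [Kr])} If $n=2$, there is an isobaric representation $\As(\Pi)$ of $\GL(4,\A_{E_0})$ whose unramified parameters are obtained from those of $\Pi$ by tensor induction. It is cuspidal if $\Pi$ is not dihedral and $\Pi^\alpha$ is not a twist of $\Pi$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem A (i)]
Choose a quadratic subfield $F$ of $K$, with non-trivial automorphism $\alpha$. Write $\As_{K/F}(\pi)=\boxplus_i\Pi_i$ with $\Pi_i$ cuspidal. For a Dirichlet character $\nu$, put $\nu_F=\nu\circ N_{F/\Q}$. Transitivity and (\ref{sum}) give
$$
L(s,R(\pi)\otimes\nu)=\prod_iL(s,\Pi_i,\As_{F/\Q}\otimes\nu)\prod_{i<j}L(s,\Pi_i\times(\Pi_j^\alpha\otimes\nu_F)).
$$
Apply Theorem \ref{known}(a) to each factor. Then multiply over the characters $\nu$ of ${\rm Gal}(k/\Q)$ and over the summands of (\ref{dec}), including $N$. We get the continuation of $L(s,V_\ell(2)/k)=L(s+2,V_\ell/k)$, and a functional equation relating it to the $L$-function of the dual at $1-s$. By Poincar\'e duality, $V_\ell(2)$ is its own dual.
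\end{proof}

\section{Tate classes}

\emph{In the rest of the paper $\pi$ is non-CM.} Then $W$ is irreducible on every open subgroup. Otherwise, by Clifford theory, $W$ would be induced from a quadratic extension, or scalar on an open subgroup. In the first case $\pi$ would be CM. In the second, $\pm2\sqrt p$ would be a Hecke eigenvalue of $\pi$ for infinitely many primes $p$, whereas these eigenvalues lie in a number field.

Put $\Sigma=\Hom(K,\overline\Q)$. The space of $R(\pi)$ is the tensor product of the conjugates $W_\tau$ of $W$, for $\tau\in\Sigma$, and $g\in\G_\Q$ carries $W_\tau$ to $W_{g\tau}$. Write $\tau\sim\tau'$ if $W_\tau$ and $W_{\tau'}$ are isomorphic on some open subgroup. This equivalence relation is preserved by $\G_\Q$. The stabilizer of the class of the identity embedding contains $\G_K$, so it is $\G_{K_\pi}$ for a subfield $K_\pi$ of $K$. Every class has
$$
d=d(\pi)=[K:K_\pi]\in\{1,2,4\}
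$$
elements. Note that $K_{\pi^\vee}=K_\pi$, since $\pi^\vee=\pi\otimes\omega^{-1}$.

Let $T(\pi)\subset R(\pi)$ be the space of vectors with open stabilizer. By (\ref{BL}), the Artin representation $Z(\pi)$ embeds in $T(\pi)$, and for every number field $k$,
\begin{equation}\label{chain}
\dim Z(\pi)^{\G_k}\le\dim V(\pi)(2)^{\G_k}\le\dim T(\pi)^{\G_k}.
\end{equation}

\begin{prop}\label{count}
The dimension of $T(\pi)$ is $0$, $1$ or $2$ according as $d$ is $1$, $2$ or $4$.
\end{prop}

\begin{proof}
On a small open subgroup $U$ of $\G_\Q$, twist each $W_\tau$ by the same square root of $\chi_\ell$. The twists have determinant $1$, and their tensor product is $R(\pi)$. Let $\mathfrak h\subset\prod_\tau\mathfrak{sl}(W_\tau)$ be the Lie algebra of the Zariski closure of the image of $U$. Then $T(\pi)=R(\pi)^{\mathfrak h}$, and $\tau\sim\tau'$ means that $W_\tau\simeq W_{\tau'}$ as $\mathfrak h$-modules.

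Each $W_\tau$ is irreducible under $\mathfrak h$, so $\mathfrak h$ maps onto each $\mathfrak{sl}(W_\tau)$. Hence $\mathfrak h$ is semisimple, and each projection kills all its simple ideals but one. Thus $\mathfrak h$ is a product of copies of $\mathfrak{sl}(2)$, one for each equivalence class. It follows that $T(\pi)$ is the tensor product of $4/d$ copies of $({\rm Std}^{\otimes d})^{\mathfrak{sl}(2)}$. The latter space has dimension $0,1,2$ for $d=1,2,4$.
\end{proof}

The next lemma is of a known type; compare [LaR].

\begin{lem}\label{descent}
Let $E$ be a subfield of $K$. Then $E\supset K_\pi$ if and only if $\pi\simeq(\pi_0)_K\otimes\xi$ for a cusp form $\pi_0$ of weight $2$ on $\GL(2)/E$ and a character $\xi$ of finite order.
\end{lem}

\begin{proof}
The ``if'' part is clear. Suppose $E\supset K_\pi$. For a small open normal subgroup $U$ of $\G_E$, the representation $W|_U$ is irreducible and $\G_E$-invariant. The obstruction to extending it to $\G_E$ lies in $H^2(\G_E/U,\C^\ast)$. By Tate's theorem ([Se], \S6), $H^2(\G_E,\C^\ast)=0$ for the discrete trivial module $\C^\ast$. So, after shrinking $U$, there is an extension $W_0$. The finite group $\G_K/U$ acts on the line $\Hom_U(W_0,W)$ by a character $\xi$, and $W\simeq W_0|_{\G_K}\otimes\xi$.

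One passes from $K$ to $E$ by quadratic steps $E'/E''$. A cusp form over $E'$ with Galois representation $W_0|_{\G_{E'}}$ is invariant under ${\rm Gal}(E'/E'')$, by strong multiplicity one. It is therefore a base change from $E''$ ([La]). The descended form has weight $2$, and after a quadratic twist if necessary its Galois representation is $W_0|_{\G_{E''}}$. Starting from $\pi\otimes\xi^{-1}$, we arrive at $\pi_0$.
\end{proof}

Thus $\pi$ is exceptional exactly when $d=4$ and $K$ is not biquadratic.

If $d>1$, there is a quadratic subfield $F$ of $K$ containing $K_\pi$. Apply the lemma with $E=F$, and let $\delta$ be the quadratic character of $K/F$. Since $\As_{K/F}(W_0|_{\G_K})=\Sym^2W_0\oplus\delta\det W_0$, we obtain
\begin{equation}\label{split}
\As_{K/F}(W)(1)=A\oplus\mu,\qquad A=\Sym^2(W_0)(1)\otimes\xi|_F,
\end{equation}
where $\mu$ is a character of finite order. The representation $A$ is irreducible of dimension $3$. It matches $\Sym^2(\pi_0)\otimes\xi|_F$, which is cuspidal on $\GL(3)/F$ because $\pi_0$ is not dihedral ([GeJ]).

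\section{The order of the pole}

For a representation $M$ of $\G_\Q$ whose $L$-function is meromorphic, put
$$
a(M)=-\ord_{s=1}L(s,M),\qquad t(M)=\dim M^{\G_\Q}.
$$
Let $F$ be a real quadratic field, with automorphism $\alpha$ and character $\epsilon$. Let $\nu$ be a Dirichlet character. If a representation $A$ of $\G_F$ matches a unitary cuspidal $\Pi$, then
\begin{equation}\label{RS}
L(s,\As(A)\otimes\nu)\,L(s,\As(A)\otimes\nu\epsilon)=L(s,\Pi\times(\Pi^\alpha\otimes\nu_F)),
\end{equation}
and neither factor on the left vanishes at $s=1$.

\begin{lem}\label{odd}
Let $A$ be an irreducible representation of $\G_F$ of odd dimension $n$, with determinant of finite order, which matches a cuspidal $\Pi$. Put $M_\nu=\As_{F/\Q}(A)\otimes\nu$. Then $a(M_\nu)=t(M_\nu)$.
\end{lem}

\begin{proof}
By (\ref{RS}), $a(M_\nu)+a(M_{\nu\epsilon})$ is $1$ if $\Pi^\alpha\otimes\nu_F\simeq\Pi^\vee$, and $0$ otherwise. By Schur's lemma, $t(M_\nu)+t(M_{\nu\epsilon})$ is $1$ if $A^\alpha\otimes\nu_F\simeq A^\vee$, and $0$ otherwise. The two conditions are equivalent, by the Chebotarev theorem and strong multiplicity one. So the two sums are equal. All four terms are non-negative.

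If $a(M_\nu)>0$, then Theorem \ref{known}(c) gives
\begin{equation}\label{det}
(\det A)|_\Q\;\nu^n=1.
\end{equation}
The same holds if $t(M_\nu)>0$. Indeed, a non-zero invariant is a tensor in $A\otimes A^\alpha$, and it is non-degenerate because $A$ is irreducible. Its determinant is then a non-zero invariant of the line $\As(\det A)\otimes\nu^n$. (No sign enters, since a matrix and its transpose have the same determinant.)

As $n$ is odd, (\ref{det}) fails for at least one of $\nu$ and $\nu\epsilon$. For that character $a=t=0$. The equality of the sums gives $a=t$ for the other.
\end{proof}

\begin{prop}\label{poles}
For abelian $k$, we have $-\ord_{s=3}L(s,V(\pi)/k)=\dim T(\pi)^{\G_k}$.
\end{prop}

\begin{proof}
Summing over the characters of ${\rm Gal}(k/\Q)$, we are reduced to showing that $a(R(\pi)\otimes\nu)=t(R(\pi)\otimes\nu)$ for every $\nu$.

Suppose $d=1$, so that $T(\pi)=0$. Let $F$ be any quadratic subfield. The representation $B=\As_{K/F}(W)(1)$ matches a cusp form, by Theorem \ref{known}(d). A pole on the right of (\ref{RS}), written for $B$, would give $B^\alpha\otimes\nu_F\simeq B^\vee$, and hence $T(\pi)\ne0$. So both factors on the left have order $0$.

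Suppose $d>1$, and take $F\supset K_\pi$. By (\ref{split}) and (\ref{sum}),
$$
R(\pi)=\As(A)\oplus\As(\mu)\oplus\Ind_F^\Q(A\otimes\mu^\alpha).
$$
Lemma \ref{odd} applies to the first two summands, with $n=3$ and $n=1$. The twist of the third by $\nu$ has no invariants. Its $L$-function is that of a unitary cusp form on $\GL(3)/F$, which is finite and non-zero at $s=1$.
\end{proof}

The proof also shows that $\As_{K/F}(\pi)$ cannot be cuspidal when a pole occurs and $K$ is non-Galois. So the difficulty raised in Remark 8.33 of [Ra2] does not arise for non-CM forms.

\section{Matching Tate classes with algebraic cycles}

Let $F$ be a quadratic subfield of $K$. For a small open subgroup $C'$ of $C\cap\GL(2,\A_{F,f})$, there is a finite morphism $\iota:Y^F_{C'}\to Y_C$ over $\Q$ from the Hilbert modular surface of $F$. The images of these maps and their Hecke translates are the \emph{Hirzebruch--Zagier cycles}. The determinant identifies the set of components of $Y^F_{C'}(\C)$ with the finite group $F^\ast\backslash\A_F^\ast/F_\infty^+\det C'$. So the functions $\chi\circ\det$, for $\chi$ a character of this group, form a basis of $H^0$. Put
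$$
z(\chi)=\iota_\ast(\chi\circ\det)\in H^4(Y_C)(2).
$$
This class is algebraic, and so is its cuspidal part, because $H_{\rm inv}$ is algebraic. As $\chi$ and the levels vary, the $\pi$-components of the $z(\chi)$ generate a $G(\A_f)$-module
$$
\pi_f\otimes Z_F(\pi),\qquad Z_F(\pi)\subset Z(\pi).
$$
By Poincar\'e duality we regard $Z(\pi)$ as a space of linear forms on $V(\pi^\vee)$.

As an $\mathfrak{sl}(2)$-module, $D$ is the sum of two mutually dual irreducible modules, one with lowest weight $2$ and one with highest weight $-2$. For $J\subset\Sigma$, let $v_J\in D^{\otimes4}$ be a non-zero vector of weight $2$ at the places in $J$ and of weight $-2$ at the others. The space $V(\pi^\vee)$ has the usual basis $(e_J)_{J\subset\Sigma}$ (see [Ha]). For $u\in\pi_f^\vee$, the class $u\otimes e_J$ is represented by the differential form $\eta(u,J)$ attached to the cusp form $u\otimes v_J$. This form is a function times
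$$
\bigwedge_{\tau\in J}dz_\tau\wedge\bigwedge_{\tau\notin J}d\overline z_\tau .
$$
It decreases rapidly, so it differs from a compactly supported form by the differential of a rapidly decreasing one ([Bo], \S5). Its pairing with $z(\chi)$ is therefore given by integration.

Call $J$ an \emph{$F$-transversal} if it contains exactly one extension of each embedding of $F$. On the surface we have $z_\tau=z_{\tau'}$ whenever $\tau$ and $\tau'$ agree on $F$. If $J$ is not an $F$-transversal, then $\iota^\ast\eta(u,J)$ contains a repeated differential and vanishes. If it is one, then $\iota^\ast\eta(u,J)$ is the restriction of $u\otimes v_J$ times an invariant volume form. Hence, for $u$ fixed by $C$,
\begin{equation}\label{pair}
\langle z(\chi),u\otimes e_J\rangle=
\begin{cases}
c\,P_\chi(u\otimes v_J)&\text{if $J$ is an $F$-transversal,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $c$ is a non-zero normalizing constant.

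\begin{lem}\label{nonzero}
If $F\supset K_\pi$, then $Z_F(\pi)$ does not annihilate $e_J$ for some $F$-transversal $J$.
\end{lem}

\begin{proof}
Let $A$ and $\mu$ be as in (\ref{split}), for the form $\pi^\vee$. Then
$$
L(s,\pi^\vee,\As_{K/F}\otimes\chi)=L(s,A\otimes\chi)\,L(s,\mu\chi),
$$
and the first factor is finite and non-zero at $s=1$. By Theorem \ref{known}(c),
\begin{equation}\label{unique}
P_\chi\ne0\ \text{ on }\pi^\vee\quad\Longleftrightarrow\quad\chi=\mu^{-1}.
\end{equation}
Take this $\chi$. By continuity and linearity, there is a $u$ for which $v\mapsto P_\chi(u\otimes v)$ is non-zero on the ${\rm SO}(2)^4$-finite vectors of $D^{\otimes4}$. This linear form is invariant under $\mathfrak{sl}(2,F\otimes\R)=\mathfrak{sl}(2)\times\mathfrak{sl}(2)$. Splitting $\Sigma$ into two $F$-transversals, we may view it as an invariant pairing between two copies of $D\otimes D$.

The pairing is non-zero on some pair of irreducible summands $M$, $M'$. It then identifies $M'$ with the contragredient of $M$, so it pairs the extreme weight line of $M$ non-trivially with that of $M'$. These two lines have opposite weights. Their tensor product is thus spanned by $v_J$ for an $F$-transversal $J$, and (\ref{pair}) applies.
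\end{proof}

\begin{prop}\label{cycles}
If $d>1$, then $\dim Z(\pi)\ge1$. If $d=4$ and $K$ is biquadratic, then $\dim Z(\pi)\ge2$.
\end{prop}

\begin{proof}
The first assertion follows from the lemma. For the second, take any quadratic subfield $F$, and let $J=\{\tau,\tau'\}$ be given by the lemma. Since $K$ is biquadratic, $\tau^{-1}\tau'$ is an involution. So $\tau$ and $\tau'$ agree on a quadratic subfield $F'$, and $J$ is not an $F'$-transversal. The space $Z_{F'}(\pi)$ is non-zero by the lemma, and it annihilates $e_J$ by (\ref{pair}). The space $Z_F(\pi)$ does not annihilate $e_J$. Their sum therefore has dimension at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem A (ii), (iii)]
Suppose that $\pi$ is not exceptional. By Propositions \ref{count} and \ref{cycles}, the embedding of $Z(\pi)$ in $T(\pi)$ is an isomorphism. So both inequalities in (\ref{chain}) are equalities, for every $k$.

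Suppose that $\pi$ is exceptional. Nekov\'a\v r [Ne] has proved that $V(\pi)$ is a semisimple $\G_\Q$-module, so the second inequality in (\ref{chain}) is still an equality. The two sides of the first differ by at most $1$, since $Z(\pi)$ has codimension at most $1$ in $T(\pi)$.

In both cases, Proposition \ref{poles} identifies the last term of (\ref{chain}) with the order of the pole when $k$ is abelian. Multiply by $\dim\pi_f^C$, sum over the non-CM forms, and add the contribution of $N$.
\end{proof}

\section{The exceptional forms}

\begin{proof}[Proof of Theorem B]
Let $\pi$ be exceptional, and let $F$ be the unique quadratic subfield of $K$. By [Ne] and Proposition \ref{count}, the Tate classes of $V(\pi)(2)$ form the plane $T=T(\pi)$. Every irreducible component of a Hirzebruch--Zagier cycle has its $\pi$-component in $\pi_f\otimes Z_F(\pi)$. The same is true of the twisted cycles of [Ra2], section 5, because a twisting correspondence is a linear combination of restrictions of Hecke correspondences to connected components. We show that $L=Z_F(\pi)$, which is non-zero by Lemma \ref{nonzero}, is not all of $T$.

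First, $\G_\Q$ acts on $L$ by scalars. By the reciprocity law [De1], it acts on the group of components of $Y^F_{C'}$ by translations, compatibly with change of level. Since $\iota$ is defined over $\Q$, the class $z(\chi)$ is a Galois eigenvector whose character depends only on $\chi$. By (\ref{pair}) and (\ref{unique}), its $\pi$-component vanishes unless $\chi=\mu^{-1}$. So only one character occurs in $L$.

Second, $\G_\Q$ does not act on $T$ by scalars. For $\tau\ne\tau'$, the space $W_\tau\otimes W_{\tau'}$ contains a unique $\mathfrak h$-invariant line. Each of the three partitions of $\Sigma$ into two pairs thus defines a line in $T$, the tensor product of the lines of its two pairs. These three lines are distinct: with respect to a given partition, its own line consists of tensors of rank $1$, and the other two of tensors of rank $4$. The group $\G_\Q$ permutes the lines as it permutes the partitions. If it fixed all three partitions, its image in the symmetric group of $\Sigma$ would be the normal Klein four-group, and $K$ would be biquadratic.

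Hence $L$ is a line. As $T$ is an Artin representation, $T=L\oplus L'$ for a second Galois-stable line $L'$. In particular $\G_\Q$ acts on $T$ through an abelian quotient.
\end{proof}

\noindent\textbf{Remark.} For cyclic $K$, the theorem stated in [Ra2] is thus equivalent to the algebraicity of $L'$ for every exceptional $\pi$ of level $C$. Tate's conjecture predicts this, but by Theorem B a proof requires cycles of another kind. The equality $r_{{\rm alg},k}=r_{\ell,k}$ does hold for every $k$ such that $\G_k$ acts non-trivially on each of these lines $L'$.

\addcontentsline{toc}{section}{Bibliography}
\section*{Bibliography}

\begin{description}

\item[{[Bo]}] A.~Borel, Stable real cohomology of arithmetic groups II, in \emph{Manifolds and Lie groups}, Progr. Math. \textbf{14}, Birkh\"auser (1981), 21--55.

\item[{[BrL]}] J.-L.~Brylinski and J.-P.~Labesse, Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura, Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{17} (1984), 361--412.

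\item[{[De1]}] P.~Deligne, Travaux de Shimura, S\'eminaire Bourbaki, Expos\'e 389, Lecture Notes in Math. \textbf{244}, Springer (1971), 123--165.

\item[{[De2]}] P.~Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\item[{[Fl]}] Y.~Flicker, Twisted tensors and Euler products, Bull. Soc. Math. France \textbf{116} (1988), 295--313.

\item[{[FlZ]}] Y.~Flicker and D.~Zinoviev, On poles of twisted tensor $L$-functions, Proc. Japan Acad. Ser. A \textbf{71} (1995), 114--116.

\item[{[Fr]}] E.~Freitag, \emph{Hilbert modular forms}, Springer (1990).

\item[{[GeJ]}] S.~Gelbart and H.~Jacquet, A relation between automorphic representations of GL(2) and GL(3), Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{11} (1978), 471--542.

\item[{[GH]}] J.~Getz and H.~Hahn, Algebraic cycles and Tate classes on Hilbert modular varieties, Int. J. Number Theory \textbf{10} (2014); arXiv:1507.04422.

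\item[{[Ha]}] G.~Harder, Eisenstein cohomology of arithmetic groups. The case GL$_2$, Invent. Math. \textbf{89} (1987), 37--118.

\item[{[HLR]}] G.~Harder, R.~P.~Langlands and M.~Rapoport, Algebraische Zyklen auf Hilbert-Blumenthal-Fl\"achen, J. Reine Angew. Math. \textbf{366} (1986), 53--120.

\item[{[JS]}] H.~Jacquet and J.~Shalika, On Euler products and the classification of automorphic representations I, II, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\item[{[Kr]}] M.~Krishnamurthy, The Asai transfer to GL$_4$ via the Langlands--Shahidi method, IMRN \textbf{2003}, no.~41, 2221--2254.

\item[{[La]}] R.~P.~Langlands, \emph{Base change for GL(2)}, Ann. of Math. Studies \textbf{96}, Princeton (1980).

\item[{[LaR]}] E.~Lapid and J.~Rogawski, On twists of cuspidal representations of GL(2), Forum Math. \textbf{10} (1998), 175--197.

\item[{[Ne]}] J.~Nekov\'a\v r, Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties, Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{51} (2018), 1179--1252.

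\item[{[Ra1]}] D.~Ramakrishnan, Modularity of solvable Artin representations of GO(4)-type, IMRN \textbf{2002}, no.~1, 1--54.

\item[{[Ra2]}] D.~Ramakrishnan, Algebraic cycles on Hilbert modular fourfolds and poles of $L$-functions, in \emph{Algebraic groups and arithmetic}, Tata Inst. Fund. Res. (2004), 221--274; arXiv:math/0310162.

\item[{[Ra3]}] D.~Ramakrishnan, Modular curves, modular surfaces, and modular fourfolds, arXiv:math/0609459.

\item[{[Ri]}] K.~Ribet, On $\ell$-adic representations attached to modular forms, Invent. Math. \textbf{28} (1975), 245--275.

\item[{[Se]}] J.-P.~Serre, Modular forms of weight one and Galois representations, in \emph{Algebraic number fields} (Durham, 1975), Academic Press (1977), 193--268.

\item[{[Sh1]}] F.~Shahidi, On certain $L$-functions, Amer. J. Math. \textbf{103} (1981), 297--355.

\item[{[Sh2]}] F.~Shahidi, A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups, Ann. of Math. (2) \textbf{132} (1990), 273--330.

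\item[{[Ta1]}] R.~Taylor, On Galois representations associated to Hilbert modular forms, Invent. Math. \textbf{98} (1989), 265--280.

\item[{[Ta2]}] R.~Taylor, On Galois representations associated to Hilbert modular forms II, in \emph{Elliptic curves, modular forms, \& Fermat's last theorem}, International Press (1995), 185--191.

\end{description}

\end{document}
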